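# Buratti's conjecture for boundedly many edge lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buratti conjectured that, for a prime $v$, every multiset of $v-1$ edge lengths is realized by a Hamiltonian path on $\mathbb Z_v$. This was known for two distinct lengths but open for three, even for large $v$. We prove it for any fixed number of distinct lengths and all large $v$, and in fact for up to $\log v/(6\log\log v)$ distinct lengths. The result also holds for composite $v$ when the lengths are coprime to $v$.

## 1. Introduction

Write $\|n\|$ for the distance from $n$ to the nearest multiple of $v$. The *length* of an edge $\{x,y\}$ of the complete graph on $\mathbb Z_v$ is $\|x-y\|$. A *list* is a multiset $L$ of $v-1$ integers in $[1,v/2]$. It is *realizable* if it is the multiset of edge lengths of a Hamiltonian path. It is *coprime* if all its elements are coprime to $v$.

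Buratti conjectured in 2007 that every list is realizable when $v$ is prime. Horak and Rosa [2] extended this to the BHR conjecture: $L$ is realizable whenever, for each $d\mid v$, it contains at most $v-d$ multiples of $d$. Between the two lies the Coprime BHR Conjecture of Ağırseven and Ollis [10], which says that every coprime list is realizable.

**Previous results.** The main known cases are the following.

* At most two distinct lengths (Dinitz and Janiszewski [3], Horak and Rosa [2]).
* $v\le 37$, by computer (McKay and Peters [12]).
* Particular small sets of lengths, including $\{1,2,3,5\}$ and all triples with maximum at most $7$ [4, 5, 6].
* Coprime lists with lengths $\{1,x,x+1\}$ for large $v$, and with certain other triples for infinitely many $v$ [9, 10].
* Special multiplicity patterns, such as odd $v$ with every length other than $1$ used at most twice [2, 7].
* Lists with at least $3\max x_i-5+\sum x_i$ ones, where the $x_i$ are the other lengths [2, 8]. Sharper bounds are known for three lengths [10, 11].

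The case of three arbitrary lengths is the open problem pursued in [9, 10, 11].

**New results.** There is an absolute, effectively computable integer $C$ for which the following hold.

**Theorem A.** *Every coprime list with $k$ distinct lengths is realizable if $v>(Ck^6)^k$.*

The bound is uniform in the lengths and their multiplicities. For large $v$ it covers all $k\le\log v/(6\log\log v)$.

**Theorem B.** *Let $L$ be a coprime list with $k$ distinct lengths. Suppose that some integer $t\not\equiv0\pmod v$ satisfies $\|td\|\le v/(Ck^6)$ for all $d\in L$. Then $L$ is realizable.*

Dirichlet's simultaneous approximation theorem gives an integer $1\le t\le(Ck^6)^k$ satisfying these inequalities, so Theorem B implies Theorem A. Taking $t=1$ shows that every coprime list with maximum at most $(v/C)^{1/7}$ is realizable.

The third theorem holds for every $v$ and any number of distinct lengths.

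**Theorem C.** *A coprime list is realizable if all but at most $v/7$ of its elements are equal.*

We do not prove Buratti's conjecture in full. For each fixed $k\ge3$, Theorem A leaves finitely many $v$ untreated.

**Method.** We adapt the method of Gutekunst, Jin and Williamson [1] for the two-stripe circulant TSP. They draw a circulant graph on a cylinder and exchange opposite sides of squares, passing through configurations that consist of a path and a cycle, possibly a doubled edge.

Here Dirichlet's theorem supplies one cylinder for many lengths at once. We fill bands of it with edges of a single length and join the bands by explicit interfaces. Square exchanges then give connectivity, and finally the exact multiplicities.

**Notation.** We identify a length with the pair $\pm d\in\mathbb Z_v$, and call $\{x,x+d\}$ a *$d$-edge*. The multiplicity of $d$ in $L$ is $m_d$. Multiplying by a unit preserves realizability.

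## 2. Switches

A *near-factor* is a loopless multigraph on $\mathbb Z_v$ in which two vertices have degree $1$ and all others have degree $2$. It has $v-1$ edges and consists of one path and some cycles, possibly of length two.

Let $c,d$ be nonzero with $c\ne\pm d$. A *switch* replaces
$$\{x,x+c\},\ \{x+d,x+d+c\}\quad\text{by the new edges}\quad\{x,x+d\},\ \{x+c,x+c+d\}.$$
It preserves all degrees, and the parity of the number of edges of each length. As in [1], we use three immediate facts.

* **(S1)** If the two old edges lie in different components of a near-factor, the switch merges those components.
* **(S2)** If a Hamiltonian path traverses the two old edges in the same direction (both by $+c$ or both by $-c$), the result is a Hamiltonian path in which the segment between them is reversed.
* **(S3)** If it traverses them in opposite directions, that segment closes into a cycle and the rest forms a path.

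Given a multigraph and a family $\Sigma$ of switches in it, call two vertices *linked* if they become connected when all new edges of $\Sigma$ are added and nothing is deleted. Call $\Sigma$ *disjoint* if no two of its switches share an old edge. Parallel edges count as different edges.

The first lemma is the standard subtour-patching argument.

**Lemma 1.** *Let $F$ be a near-factor with $n$ components, and let $\Sigma$ be a disjoint family that links all vertices. Then performing some $n-1$ switches of $\Sigma$ gives a Hamiltonian path.*

*Proof.* The switches are the edges of a connected graph on the components of $F$. Perform the switches of a spanning tree one at a time, using (S1). ∎

The next lemma is essentially due to Horak and Rosa [2, Lemma 3.13].

**Lemma 2.** *Suppose a path begins $x,x+g,\dots,x+ng$, and let $n\ge j_1>\dots>j_s\ge1$. By reordering its first $j_1$ vertices, we can replace $s$ of its first $j_1$ edges by edges with differences $j_1g,\dots,j_sg$.*

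*Proof.* Reverse the first $j_1$ vertices. This replaces one $g$-edge by $\{x,x+j_1g\}$. The path now begins with a progression of $j_1-1$ edges and difference $-g$. Apply induction. ∎

**Lemma 3.** *Let $T$ be a set of integers in $[2,(v-1)/2]$. There is a Hamiltonian path $P_T$ with one edge of each length in $T$ and all other edges of length $1$. It ends at $v-1$, and for each $2\le c\le(v-2)/2$ it contains*
$$\{v-3,v-2\},\quad\{v-2,v-1\},\quad\{v-2-c,\,v-1-c\}.\tag{1}$$
*In any Hamiltonian path that ends at $v-1$ and contains the edges (1), two $1$-edges can be replaced by two $c$-edges.*

*Proof.* Apply Lemma 2 to the path $0,1,\dots,v-1$. Only edges $\{j-1,j\}$ with $j<v/2$ are deleted, so the edges (1) survive. For the last claim, remove $v-2,v-1$ from the end and insert them between $v-2-c$ and $v-1-c$. ∎

We call this last operation the *tail move*.

Our main correction tool requires no knowledge of the global shape of the path. For a unit $u$, call units $c,d\ne\pm u$ *compatible over $u$* unless both $2c=\pm u$ and $2d=\pm u$. We allow $c=d$. Write $[y]=\{y,y+u\}$.

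**Lemma 4.** *Let $c,d$ be compatible over $u$. After possibly replacing $c$ by $-c$, the following holds. If a Hamiltonian path contains $[y]$ for every $y$ in*
$$\Pi(x)=\{x-u,\ x,\ x+u,\ x+c-u,\ x+c,\ x+c+u,\ x+d\},$$
*then we can replace four $u$-edges by two $c$-edges and two $d$-edges to obtain another Hamiltonian path.*

*Proof.* We first choose the sign of $c$ so that $d-c\notin\{0,\pm u\}$. Suppose instead that both $d-c$ and $d+c$ lie in this set.

* If $v$ is odd, then $2c,2d\in\{0,\pm u,\pm2u\}$. Since $c,d\notin\{0,\pm u\}$, this contradicts compatibility.
* If $v$ is even, parity gives $d-c=d+c=0$. Then $2c=0$, which is impossible for a unit since $v>2$.

With this sign, $[x+d]$ is none of the other six listed edges. Also, $[x]$ is not in the subpath $R$ formed by $[x+c-u]$, $[x+c]$ and $[x+c+u]$.

Switch $[x]$ and $[x+d]$. The subpath $R$ survives. The segment between the two switched edges contains exactly one of $[x-u]$ and $[x+u]$.

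In case (S2), the edges $[x-u]$ and $[x+u]$ are now traversed in opposite directions, while $R$ is traversed in a single direction. Hence for some $\epsilon=\pm1$ the edges $[x+\epsilon u]$ and $[x+c+\epsilon u]$ have the same direction. Switch them and use (S2).

In case (S3), the edges $[x-u]$ and $[x+u]$ lie in the two different components, while $R$ lies in one. Hence for some $\epsilon$ the edges $[x+\epsilon u]$ and $[x+c+\epsilon u]$ lie in different components. Switch them and use (S1). ∎

Each missing edge rules out at most seven values of $x$. This gives the following criterion.

> **(∗)** Let $Z\subseteq\mathbb Z_v$. Suppose at most $N$ of the edges $[y]$ with $y\in Z$ are missing from the path, and $\Pi(x)\subseteq Z$ for more than $7N$ values of $x$. Then Lemma 4 can be applied.

## 3. Proof of Theorem C

Normalize the dominant length to $1$, and let $\rho\le v/7$ be the number of other elements. We may assume $\rho\ge1$, so $v\ge7$.

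It suffices to find a Hamiltonian path that uses each $d\ne1$ at most $m_d$ times, and whose unused elements other than $1$ split into quadruples $\{c,c,d,d\}$ with $c,d$ compatible over $1$. Indeed, while a quadruple remains, at most $\rho-3$ of the $v$ edges of length $1$ are missing. So (∗), with $Z=\mathbb Z_v$, lets us insert it.

For odd $v$, put $h=(v-1)/2$. The only incompatible pair of lengths is $c=d=h$.

**Case 1: $v$ is even, or $m_h\le1$.** Take $P_T$, where $T$ is the set of lengths $d\ne1$ with $m_d$ odd. The unused elements other than $1$ form pairs $\{c,c\}$ with $2\le c\le(v-2)/2$. If the number of pairs is odd, insert one pair by the tail move. Group the remaining pairs arbitrarily.

**Case 2: $v$ is odd and $m_h\ge2$.** Let $T$ be the set of lengths $d\ne1,h$ with $m_d$ odd. After removing one copy of each, the elements other than $1,h$ form equal pairs. Put $N=m_h$ if the number of these pairs is even. Otherwise put $N=m_h-2$, and group the spare pair $\{h,h\}$ with one of them.

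We need a path with $N$ edges of length $h$, one edge of each length in $T$, and all other edges of length $1$. If $N=0$, use $P_T$. Otherwise multiply by $2$. We then need $N$ edges of length $1$, one edge for each element of $2T$, and all other edges of length $2$.

Represent each element of $2T$, up to sign, by an odd integer. This gives a set $T'\subseteq[3,v-4]$. The function
$$n\longmapsto n+1-|T'\cap[1,n]|$$
equals $1$ at $n=0$, has increments $0$ or $1$, and is unbounded. Let $n$ be the largest integer at which it equals $N$. Then $n+1\notin T'$ and $n+1\le\rho$. Consider the Hamiltonian path
$$0,1,\dots,n,\ n+2,n+4,\dots,y,\ y',y'-2,\dots,n+3,n+1,$$
where $\{y,y'\}=\{v-2,v-1\}$. It has $n+1$ edges of length $1$, and its other edges have length $2$.

Apply Lemma 2 at the first end, with $g=1$ and the indices $j\in T'\cap[1,n]$. This leaves exactly $N$ edges of length $1$. Apply it at the other end, with $g=2$ and the indices $(v-j)/2$ for $j\in T'$, $j\ge n+2$. This is allowed because the progression at that end has $\lfloor(v-2-n)/2\rfloor$ edges. The result is the required path. ∎

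## 4. The cylinder

The rest of the paper proves Theorem B. By Theorem C, we may assume that for each length, more than $v/7$ elements of $L$ differ from it. Put
$$D=\frac v{Ck^6},\qquad \Delta=30D,\qquad\tau=\frac v{10^5k^3},\qquad\sigma=\frac{\tau}{100k},\qquad\gamma=\frac1{1000k}.$$
The hypothesis forces $D\ge1$. Constants in $O(\cdot)$ are absolute and independent of $C$. Since $k^2D=10^7\sigma/C$, each $O(k^2D)$ term below is as small a fraction of $\sigma$ as we wish, once $C$ is large.

Call a length of $L$ *heavy* if $m_d\ge\tau$, and *rare* otherwise. Let $H$ be the set of heavy lengths.

Choose $t\not\equiv0$ to minimize $\max_{d\in H}\|td\|$. This minimum is at most $D$. The *height* of $x\in\mathbb Z_v$ is the point $\varphi(x)=tx$ of the circle $\mathbb R/v\mathbb Z$. Choose the sign of each length $d$ so that $\varphi(d)=n_d$, where $n_d=\|td\|>0$.

The *cylinder* is the group
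$$\Gamma=\{(x,n)\in\mathbb Z_v\times\mathbb Z:\ n\equiv tx\pmod v\},$$
in which $(x,n)$ has height $n$. Any band of heights of width less than $v$ projects injectively to $\mathbb Z_v$. We also write $d$ for the element $(d,n_d)\in\Gamma$. A *$d$-strand* is a coset of $\langle d\rangle$ in $\Gamma$.

The heights that occur are the multiples of $\kappa=\gcd(t,v)\le D$, and each occurs $\kappa$ times. Hence there are exactly $n_d$ different $d$-strands. Also, the number of vertices with height in an arc of length $\ell$ differs from $\ell$ by at most $D$.

**Lemma 5.** *$H$ generates $\Gamma$.*

*Proof.* Consider the vectors $z\in\mathbb Z^H$ with $\sum z_dd=0$ in $\mathbb Z_v$. The corresponding integers $\sum z_dn_d$ form a subgroup $jv\mathbb Z$ with $j\ge1$. Therefore
$$\sum z_dd\longmapsto\frac1j\sum z_dn_d$$
is a well-defined nonzero homomorphism $\mathbb Z_v\to\mathbb R/v\mathbb Z$. Every such homomorphism is multiplication by an integer, so the minimality of $t$ gives $j=1$. Thus $\langle H\rangle$ contains $(0,v)$, which generates the kernel of $\Gamma\to\mathbb Z_v$. It also maps onto $\mathbb Z_v$. ∎

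Define a surjective homomorphism $\chi:\Gamma\to\mathbb Z_2$ by
$$\chi(x,n)=\begin{cases}n\bmod2&\text{if $v$ is odd,}\\x\bmod2&\text{if $v$ is even.}\end{cases}$$
From now on, a heavy length is called *odd* or *even* according to its value under $\chi$. By Lemma 5, some heavy length is odd. Fix a most frequent odd heavy length $a$. Even heavy lengths exist only when $v$ is odd, and in that case $n_a$ is odd.

We will also use that
$$2c\ne\pm a\ \text{ in }\mathbb Z_v\qquad\text{for all }c\in H.\tag{2}$$
Otherwise $v$ would be odd and $2n_c\equiv\pm n_a\pmod v$. Since $3D<v$, this would force $n_a=2n_c$, which is even.

## 5. Hubs and interfaces

A multigraph is *$c$-pure* at a vertex $z$ if its edges at $z$ are exactly $\{z,z+c\}$ and $\{z,z-c\}$. Switches and linkage in $\Gamma$ are defined as before. All switches in this section involve only heavy lengths.

We use the standard fact that a connected Cayley graph of a finite abelian group has a Hamiltonian path starting at any given vertex. To see this, add one generator at a time and traverse the new cosets back and forth.

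**Lemma 6.** *Let $c\in H$. In a $c$-pure band of width $6D$, there is a disjoint family of switches linking all $c$-strands.*

*Proof.* Measure heights from the bottom of the band. Order the strands along a Hamiltonian path of the Cayley graph of $\Gamma/\langle c\rangle$ with generators $H$. The $i$th consecutive pair has the form $\{R,R+d\}$ with $d\in H\setminus\{c\}$.

Choose $x\in R$ with height in $[0,D)$ if $i$ is odd, and in $[3D,4D)$ if $i$ is even. Take the switch on $\{x,x+c\}$ and $\{x+d,x+d+c\}$. Two switches that use the same strand lie in different halves of the band, so the family is disjoint. ∎

We call such a family a *hub*.

An *interface from $c$ to $c'$* consists of a multigraph on $\Gamma$, a bounded interval of heights called the *window*, and a disjoint family of switches inside the window. We require that:

* the multigraph is $c$-pure below the window and $c'$-pure above it;
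* every linkage class is infinite.

The interface is *bridging* if some linkage class has heights unbounded in both directions.

**Lemma 7.** *Let $c$ be an even heavy length.*

1. *For each even heavy $c'\ne c$, there is a $2$-regular bridging interface from $c$ to $c'$. It has window $[-5D,5D]$ and uses only heavy lengths.*
2. *There is a bridging interface $J$ from $a$ to $c$ in which $0$ has degree $1$ and all other vertices have degree $2$. It has window $[-5D,5D]$ and uses only heavy lengths.*
3. *Let $T$ be a set of lengths $d\ne a$ of $L$ with $n_d\le\Delta$. There is an interface $J_T$ from $a$ to $c$ with window $[-2kΔ,5D]$, with one vertex of degree $1$ and all others of degree $2$. Its multigraph arises from that of $J$ by replacing $|T|$ edges of length $a$ with one edge of each length in $T$.*

*Proof.* Consider a progression with even heavy difference, either finite or infinite in one direction. Its *ladder* consists of the edges between consecutive terms, the translates of these edges by $a$, and a *rung* $\{x,x+a\}$ at each end $x$ of the progression. A one-term progression gets two copies of its rung. Every ladder is connected and $2$-regular.

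**(1)** The pairs $\{x,x+a\}$ with $\chi(x)=0$ partition $\Gamma$. Split the elements of $\ker\chi$ of negative height into maximal $c$-progressions, and those of nonnegative height into maximal $c'$-progressions. Take the ladders of these progressions. They are all infinite.

Let $x\in\ker\chi$ have the largest negative height. Then $\{x,x+a\}$ is the rung of a downward ladder, and $\{x+c',x+c'+a\}$ is the rung of an upward ladder. The switch on these two rungs makes the interface bridging.

**(2)** We choose one vertex, called a *top*, on each $a$-strand. The choice will have three properties:

* $0$ is a top, and all tops have height in $[0,3D)$;
* the tops other than $0$ are perfectly matched by edges of heavy lengths;
* tops in the same coset of $\langle a,c\rangle$ have the same value of $\chi$.

The order of $\Gamma/\langle a,c\rangle$ divides $n_a$, so it is odd. A Hamiltonian path starting at the zero coset therefore lets us partition the other cosets into pairs $\{K,K+d\}$ with $d\in H$. For each pair, choose $y_K\in K$ with height in $[0,D)$, put $y_{K+d}=y_K+d$, and match these two vertices. For the zero coset put $y_K=0$. All the $y_K$ are tops.

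Let $\nu$ be the order of $c$ in $\Gamma/\langle a\rangle$, which is also odd. The strands in a coset $K$ are $y_K+jc+\langle a\rangle$ for $0\le j<\nu$. For each $j=1,3,\dots,\nu-2$, choose
$$y\in y_K+jc+\langle2a\rangle$$
with height in $[0,2D)$. Make $y$ and $y+c$ tops, and match them. All three properties now hold.

Let $A$ be the union of the rays $y,y-a,y-2a,\dots$ over all tops $y$. On $A$, take the $a$-edges along these rays and the matching on the tops. This graph consists of one ray, ending at $0$, and some two-way infinite paths. The set $A$ contains every vertex of height at most $0$, and none of height at least $3D$.

Put
$$X=\bigcup_K\{x\in K:\chi(x)\ne\chi(y_K)\}.$$
Then $X+c=X$ and $X+a=\Gamma\setminus X$. No top lies in $X$, so for $x\in X$ we have $x\in A$ if and only if $x+a\in A$. Hence the ladders of the maximal $c$-progressions in $X\setminus A$ cover $\Gamma\setminus A$ exactly. Adding these ladders gives $J$. It is $a$-pure at negative heights and $c$-pure at heights at least $4D$.

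Each progression has a lowest term $x$, and then $\{x-c,x-c+a\}$ is an edge inside $A$. Take the switch on this edge and the rung $\{x,x+a\}$. These switches are disjoint, lie in the window, and link every ladder to $A$. Thus every linkage class is unbounded below, and a class containing an infinite ladder is also unbounded above.

**(3)** We modify only the graph on $A$. Let $d_1,\dots,d_s$ be the elements of $T$ outside $\langle a\rangle\le\Gamma$. Start with $z_0=0$. For $i=1,\dots,s$, put
$$y_i=z_{i-1}-d_i,\qquad z_i=y_i-a,$$
add the edge $\{z_{i-1},y_i\}$, and delete the edge $\{y_i,z_i\}$.

We claim that after step $i$ the graph is $a$-pure below the height of $z_i$, the ray $z_i,z_i-a,\dots$ is a component, and all other components on $A$ are two-way infinite paths. Indeed, $y_i$ lies lower than $z_{i-1}$ and on a different strand. By induction it lies on a two-way infinite path. Step $i$ detaches the ray below $y_i$ and attaches the ray from $z_{i-1}$ in its place. This proves the claim.

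The remaining elements of $T$ are distinct positive multiples of $a$. Insert them into the final ray by Lemma 2. All components on $A$ remain infinite, and all changes occur at heights in $[-2kΔ,0]$.

Now use a different family of switches. For each finite ladder, let $x$ be the highest term of its progression. Take the switch on the rung $\{x,x+a\}$ and the edge $\{x+c,x+c+a\}$ inside $A$. These edges have heights in $(0,3D)$, so they are still present. The switches are disjoint and link every finite ladder to $A$. Hence all linkage classes are infinite. ∎

## 6. An approximate realization

### The layout

Let $B$ be the total multiplicity of the even heavy lengths. If $B>0$, let $b$ be a most frequent one. Put
$$u=\begin{cases}b&\text{if }B\ge(\tfrac12+2\gamma)v,\\a&\text{otherwise.}\end{cases}$$
Fewer than $k\tau$ elements of $L$ are rare, so $m_u\ge v/(3k)$ in both cases. Let $w$ be a most frequent length other than $u$. Then $m_w\ge v/(7k)$, so $w$ is heavy.

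Call $L$ *balanced* if $|B-v/2|<2\gamma v$. In that case $u=a$ and $m_b\ge v/(3k)$.

Let $r=\sum_{d\text{ rare}}\lfloor m_d/2\rfloor$, so that $r\le k\tau/2$. For $d\in H\setminus\{a\}$ define
$$\ell_d=m_d-\sigma+4r\,\mathbf 1_{d=u}-2r\,\mathbf 1_{d=w}-4\gamma v\,\mathbf 1_{L\text{ balanced},\ d=b},\tag{3}$$
and put $\ell_a=v-\sum_{d\in H\setminus\{a\}}\ell_d$. Since at least $2r$ elements are rare, $\ell_a\ge m_a-2r\,\mathbf 1_{a=w}$. The bounds above then give $\ell_d\ge0.9\,m_d$ for all $d\in H$.

Let $\beta=\sum_{d\text{ even}}\ell_d$. Let $Y$ be the arc $[0,\beta)$ if $u$ is even, and the arc $[\beta,v)$ if $u$ is odd. The number $\beta$ is within $3k\tau\le\gamma v$ of $B-4\gamma v$ in the balanced case, and of $B$ otherwise. In all cases,
$$|Y|\ge(\tfrac12+\gamma)v.$$

For each rare $d$, the set $Y\cap(Y-n_d)$ consists of at most two arcs, of total length at least $2\gamma v$. Choose in it an arc $I_d$ of length $\gamma v/k=100k\tau$. Colour $I_d$ and $I_d+n_d$ with $u$. The total length coloured is at most $2\gamma v\le\ell_u$.

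Extend this to a colouring $f$ of the circle by $H$ such that:

* there are $O(k)$ monochromatic half-open arcs;
* colour $d$ has total length $\ell_d$;
* the even colours fill exactly $[0,\beta)$.

For a vertex $x$, write $f(x)$ for the colour of its height, and let $Z_d=\{x:f(x)=d\}$. Then $|Z_d|=\ell_d+O(kD)$.

Call the edges $\{x,x+f(x)\}$ *planned*. These $v$ edges are distinct, because each step $x\to x+f(x)$ raises the height by an amount in $(0,D]$.

**Proposition 8.** *There is a Hamiltonian path $P$ with the following properties.*

1. *It contains all but $O(k^2D)$ planned edges.*
2. *It uses only lengths of $L$. Each length $d$ is used a number of times congruent to $m_d$ modulo $2$, and each rare length is used at most once.*
3. *Two of its $a$-edges can be replaced by two edges of one other heavy length so as to give another Hamiltonian path.*

*Proof.* Let $f_0$ be the colouring obtained from $f$ by replacing every odd colour with $a$.

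**Step 1: realizing $f_0$.** We construct a Hamiltonian path $P_0$ with property 2. It will contain $\{x,x+f_0(x)\}$ whenever $\varphi(x)$ lies outside $O(k)$ *exceptional arcs* of total length $O(k^2D)$.

If $B=0$, take $P_0=a\cdot P_T$, where
$$T=\{\|a^{-1}d\|:\ d\ne a,\ m_d\text{ odd}\}.$$
Here $w\neq a$, and (2) shows that $c=\|a^{-1}w\|$ lies in $[2,(v-2)/2]$. Declare the images of the three edges (1) *protected*.

Now suppose $B>0$. In this case no edges are protected.

*Terminals.* Let $e_1,\dots,e_s$ be the rare lengths with odd multiplicity and $n_{e_i}>\Delta$. Choose vertices
$$p_1,\ q_1=p_1+e_1,\ \dots,\ p_s,\ q_s=p_s+e_s,\ p_{s+1}$$
whose heights are pairwise at least $\Delta$ apart. Require also that $\varphi(p_1)$ is within $O(kD)$ of $\beta$, and that $\varphi(p_{i+1})$ is within $O(kD)$ of $\varphi(q_i)$. A greedy choice works, because each earlier vertex excludes only $O(D)$ candidates for $p_i$.

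In the same way, choose $p_0$ with height within $O(k^2D)$ of $0$ and at least $4kΔ$ away from all these heights. Call the $2s+2$ chosen vertices *terminals*.

*Zones.* Consider the short half-open arcs joining $0$ to $\varphi(p_0)$, joining $\beta$ to $\varphi(p_1)$, and joining each $\varphi(q_i)$ to $\varphi(p_{i+1})$. Their total length is $O(k^2D)$. Let $E$ be the symmetric difference of $[0,\beta)$ and all these arcs. The boundary of $E$ is exactly the set of heights of terminals.

Colour the complement of $E$ with $a$. Cut each arc of $E$, at heights of vertices, into pieces of length between $\Delta$ and $3\Delta$. Give each piece the $f$-colour of its initial point if that colour is even, and colour $b$ otherwise.

Call the maximal monochromatic arcs of this new colouring *zones*. There are $O(k)$ zones, each of length at least $\Delta$. The new colouring agrees with $f_0$ except on the short arcs and on the $O(k)$ pieces in which $f$ changes colour.

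*Gluing.* At each boundary between zones, place a translate of an interface from Lemma 7, reflected by $x\mapsto-x$ if necessary, and project it to $\mathbb Z_v$.

* Between two even zones, use part 1, with $0$ placed at any vertex of the boundary height.
* At a terminal other than $p_0$, use $J$, with $0$ placed at that terminal.
* At $p_0$, use $J_T$, with $0$ placed at $p_0$. The set $T$ is specified below.

The windows are disjoint. They leave in each zone a *stretch* of length at least $20D$. Give the vertices in each window their interface edges, and make each stretch pure in the colour of its zone. These prescriptions are consistent, because every interface is pure outside its window.

Add the edges $\{p_i,q_i\}$ for $1\le i\le s$. The result is a near-factor. Its two ends are $p_{s+1}$ and the degree-one vertex of $J_T$.

To choose $T$, first carry out the construction with $T=\varnothing$. Then let $T$ consist of the lengths $d\ne a$ whose count has the wrong parity. These are heavy, or rare with $n_d\le\Delta$, so part 3 of Lemma 7 applies. With this $T$, every length other than $a$ has the correct parity. So does $a$, since there are $v-1$ edges. Thus property 2 holds.

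*Connectivity.* Put a hub in the middle of each stretch. The hub switches and interface switches together form a disjoint family.

All vertices of a stretch are linked through its hub. Every vertex of a window is linked to an adjacent stretch, because its linkage class in the interface is infinite. A bridging interface links its two adjacent stretches, and only the interface at $p_0$ may fail to be bridging. Since the stretches are arranged around a circle, all vertices are linked.

Lemma 1 now gives $P_0$. It changes edges only in windows and hubs, which occupy $O(k)$ arcs of total length $O(kD)$. This completes Step 1.

**Step 2: the other odd colours.** Take each maximal arc on which $f$ has an odd colour $d\ne a$, and lift it to a band in $\Gamma$. For each $x$ with $\chi(x)=0$ such that $x$ and $x+d$ both lie in the band, switch
$$\{x,x+a\},\ \{x+d,x+d+a\}\quad\text{to}\quad\{x,x+d\},\ \{x+a,x+a+d\}.$$
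Skip the switch if one of its old edges is protected or missing from $P_0$. Only $O(k^2D)$ switches are skipped.

The pairs $\{x,x+d\}$ are disjoint because $\chi(d)=1$. So the switches are disjoint, and performing them all gives a near-factor $F$.

Since $\chi(a)=1$, every vertex of the band has the form $x$ or $x+a$ with $\chi(x)=0$. Its planned edge is therefore created, unless the vertex is within $2D$ of an end of the band or the relevant switch was skipped. No planned edge is deleted. Hence $F$ misses $O(k^2D)$ planned edges. It follows that $F$ has only $O(k^2D)$ other edges, counting any second copies of planned edges.

Orient each planned edge from $x$ to $x+f(x)$. A cycle of distinct planned edges is a directed cycle, since every vertex has outdegree one. It therefore winds around the circle and contains a vertex with height in $[0,D)$. So $F$ has only $O(D)$ such cycles, and $O(k^2D)$ components in total.

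The reverses of the performed switches form a disjoint family in $F$. This family links all vertices, because its new edges restore $P_0$. By Lemma 1, undoing $O(k^2D)$ switches gives a Hamiltonian path $P$ with properties 1 and 2.

**Step 3: property 3.** If $B=0$, the ends of the path and the protected edges are unchanged, so the tail move applies.

Suppose $B>0$. Colour $a$ occupies $O(k)$ arcs of $f$, of total length at least $0.9\tau$. So it contains an arc of length $3D$ that avoids the exceptional arcs. Every planned edge starting in this arc belongs to $P$.

Lift the arc to a band. On each $a$-strand these edges form a subpath, which $P$ traverses either upward or downward. Translation by $b$ permutes the $n_a$ strands. Since $n_a$ is odd, it cannot exchange the upward strands with the downward strands. So some strands $R$ and $R+b$ have the same direction.

Choose $x\in R$ in the lowest third of the band, and switch $\{x,x+a\}$ and $\{x+b,x+b+a\}$. By (S2), this gives a Hamiltonian path in which two $a$-edges have been replaced by two $b$-edges. ∎

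## 7. Exact multiplicities

Take $P$ from Proposition 8, and let $\mu_d$ be its number of $d$-edges. Property 1 gives $\mu_d=\ell_d+O(k^2D)$ for $d\in H$. For $d\in H\setminus\{a\}$, put
$$\delta_d=m_d-\mu_d+4r\,\mathbf 1_{d=u}-2r\,\mathbf 1_{d=w}.$$
Each $\delta_d$ is even, by property 2. Using property 3 once if necessary, we may assume that $4$ divides $\sum\delta_d$. This preserves properties 1 and 2. By (3),
$$\delta_d=\sigma+O(k^2D)+4\gamma v\,\mathbf 1_{L\text{ balanced},\ d=b}>0.\tag{4}$$

**Rare lengths.** There are $r$ pairs $\{d,d\}$ of rare elements still to insert. For each pair we apply Lemma 4 over $u$, with $c=\pm w$. The lengths $d$ and $w$ are distinct, so they are compatible.

We check (∗) with $Z=Z_u$. If $\varphi(x)$ lies in $I_d$ at distance more than $2D$ from its ends, then $\Pi(x)\subseteq Z_u$. There are at least $100k\tau-O(D)\ge50k\tau$ such vertices $x$. At every stage, the number of missing edges $\{y,y+u\}$ with $y\in Z_u$ is at most
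$$O(k^2D)+4r\le3k\tau.$$
Since $50>7\cdot3$, all $r$ insertions succeed.

Every rare length now has its exact multiplicity. We have deleted $4r$ edges of length $u$ and added $2r$ edges of length $w$. So each heavy length $d\ne a$ falls short by exactly $\delta_d$.

**Heavy lengths.** Split this shortfall into quadruples $\{c,c,d,d\}$. By (2), each quadruple is compatible over $a$. We insert them by Lemma 4 over $a$, checking (∗) with $Z=Z_a$.

All points of $\Pi(x)$ have height within $2D$ of $\varphi(x)$. Hence $\Pi(x)\subseteq Z_a$ for at least $\ell_a-O(kD)\ge0.8\,m_a$ values of $x$.

At every stage, the number of missing edges $\{y,y+a\}$ with $y\in Z_a$ is at most
$$O(k^2D)+4r\,\mathbf 1_{u=a}+\sum_d\delta_d\ \le\ \frac{\tau}{50}+(2k\tau+4\gamma v)\,\mathbf 1_{u=a}\ \le\ \frac{m_a}{25}.$$
The first inequality uses (4) and the fact that a balanced list has $u=a$. The second uses $m_a\ge\tau$, together with $m_a\ge v/(3k)$ when $u=a$. Since $0.8>7/25$, all insertions succeed.

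The resulting Hamiltonian path has exactly $m_d$ edges of each length $d\ne a$ of $L$, and it uses no length outside $L$. It has $v-1$ edges, so it also has exactly $m_a$ edges of length $a$. It therefore realizes $L$. This proves Theorem B, and hence Theorem A. ∎

**Remark.** Extending Theorem A to all lists satisfying the divisor condition would be equivalent to the full BHR conjecture. Given such a list $L$ for $v$ and an integer $N\ge2$, add $(N-1)v$ copies of the length $v$. The result satisfies the divisor condition for $Nv$ and has just one more distinct length. Any realization has only $v-1$ edges between residue classes modulo $v$. It therefore visits each class in a single run, and so projects to a realization of $L$.

## References

1. S. C. Gutekunst, B. Jin and D. P. Williamson, *The two-stripe symmetric circulant TSP is in P*, arXiv preprint, July 2022.
2. P. Horak and A. Rosa, *On a problem of Marco Buratti*, Electron. J. Combin. 16 (2009), R20.
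3. J. H. Dinitz and S. R. Janiszewski, *On Hamiltonian paths with prescribed edge lengths in the complete graph*, Bull. Inst. Combin. Appl. 57 (2009).
4. S. Capparelli and A. Del Fra, *Hamiltonian paths in the complete graph with edge-lengths 1, 2, 3*, Electron. J. Combin. 17 (2010), R44.
5. A. Pasotti and M. A. Pellegrini, *A new result on the problem of Buratti, Horak and Rosa*, Discrete Math. 319 (2014), 1–14.
6. P. Chand and M. A. Ollis, *The Buratti–Horak–Rosa conjecture holds for some underlying sets of size three*, arXiv:2202.07733.
7. M. A. Ollis, A. Pasotti, M. A. Pellegrini and J. R. Schmitt, *New methods to attack the Buratti–Horak–Rosa conjecture*, arXiv:1912.07377.
8. M. A. Ollis, A. Pasotti, M. A. Pellegrini and J. R. Schmitt, *Growable realizations: a powerful approach to the Buratti–Horak–Rosa conjecture*, arXiv:2105.00980.
9. O. Ağırseven and M. A. Ollis, *Grid-based graphs, linear realizations and the Buratti–Horak–Rosa conjecture*, arXiv:2402.08736.
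10. O. Ağırseven and M. A. Ollis, *A coprime Buratti–Horak–Rosa conjecture and grid-based linear realizations*, arXiv:2412.05750.
11. O. Ağırseven and M. A. Ollis, *Construction techniques for linear realizations of multisets with small support*, arXiv:2502.00164.
12. B. D. McKay and T. Peters, *Paths through equally spaced points on a circle*, J. Integer Seq. 25 (2022).
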